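# The rate of convergence of weakly reversible stochastic reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** To each communicating class of a weakly reversible reaction network we attach a rational number $\alpha\ge0$, defined from the reactions alone. For every choice of rate constants, the mass-action chain is exponentially ergodic if and only if $\alpha=0$. If $\alpha>0$, its total variation distance from equilibrium is $\exp(-\Theta(t^{1/(1+\alpha)}(\log t)^{\alpha/(1+\alpha)}))$. Every nonnegative rational occurs as $\alpha$.

## 1. Introduction

### Setting

Write $\mathbb N=\{0,1,\dots\}$, $\bar{\mathbb N}=\mathbb N\cup\{\infty\}$, $|x|=\sum|x_i|$, $\|x\|=\max|x_i|$ and $x!=\prod x_i!$. The unit vectors are $\mathbf e_i$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such factors. We often use Dickson's lemma: every sequence in $\bar{\mathbb N}^d$ has a coordinatewise nondecreasing subsequence, so every subset has finitely many minimal elements.

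A *network* is a finite set of reactions $r=(y\to y')$ between distinct *complexes* $y,y'\in\mathbb N^d$. All our networks are *weakly reversible*: each reaction lies on a directed cycle of reactions.

For $z\in\mathbb N^d$, the *edge* $e=(z,r)$ leads from $z+y$ to $z+y'$. We call $z$ its *remainder*, and put $\nabla f(e)=f(z+y')-f(z+y)$. The Markov chain $X$ has generator
$$\mathcal Lf(x)=\sum_{e\text{ from }x}\lambda(e)\nabla f(e),\qquad \lambda(e)=\kappa(e)\frac{(z+y)!}{z!}.$$
Mass-action kinetics is the case $\kappa(e)=\kappa_r>0$. We allow any *$K$-bounded kinetics*, meaning $K^{-1}\le\kappa(e)\le K$ for all $e$. If $L$ is the number of complexes, weak reversibility gives:

**(WR)** Every edge can be undone by a path of at most $L$ edges with the same remainder.

So every communicating class $\Gamma$ is closed. We write $\pi$ for its stationary law and $\mathrm{TV}_x(t)=\|P^t(x,\cdot)-\pi\|_{\rm TV}$.

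### Previous results

Kim and Kim [7] proved that an ergodic chain with rates $q_{x,x'}$ and total rates $q_x$ is not exponentially ergodic if, for every small $\rho>0$, some closed path avoiding a fixed state satisfies
$$\prod_k \frac{q_{x_k,x_{k+1}}}{q_{x_k}-\rho}>1.\tag{1}$$
They deduced that a "strong tier-1 cycle" prevents exponential ergodicity, and found four structural classes of weakly reversible networks that have one. Fan, Kim and Yuan [5] proved polynomial lower bounds on mixing times for some two-species networks.

In the other direction, exponential ergodicity is known for special families: certain one-species networks [13], two structural classes [3], open complex-balanced networks [2], and first-order endotactic networks [12].

Positive recurrence of all weakly reversible networks was proved in 2026, for two species by Agazzi et al. [1], and in general by Cappelletti and Cuniberti [4] and by Peng, Deng, Zou and Li [10]. The last paper also proves $x!\,\pi(x)\le e^{o(|x|\log|x|)}$. These theorems give no rate of convergence. To my knowledge, no necessary and sufficient structural condition for exponential ergodicity was known, even under detailed balance, and the rate was unknown even for the basic example of [7].

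### The depth of a class

Paths can be translated by vectors in $\mathbb N^d$. Hence $\mathcal M=\{v\in\mathbb N^d:b+v\in\Gamma\}$ is the same set for all $b\in\Gamma$, and it is closed under sums and nonnegative differences. As observed in [10], this determines the shape of $\Gamma$:
$$\Gamma=\Gamma_0+\mathbb Ng_1+\dots+\mathbb Ng_m,\tag{2}$$
where $\Gamma_0$ is the finite set of minimal elements of $\Gamma$ and the $g_j$ are the minimal nonzero elements of $\mathcal M$. For $\nu\in\mathbb R^m_{\ge0}$ put
$$p(\nu)_i=\max\{\nu_j:(g_j)_i>0\},\qquad\max\emptyset=0 .$$
These vectors are the exponents of the ways of going to infinity in $\Gamma$ with $1+x_i\asymp n^{p_i}$. Note that $\|p(\nu)\|=\|\nu\|$.

A *word* is a finite sequence of reactions $y_k\to y_k'$. Its *displacement* and *offsets* are
$$s=\sum_k(y'_k-y_k),\qquad \zeta_k=\sum_{j<k}(y_j'-y_j)-y_k .$$
It is *enabled* at $u\in\bar{\mathbb N}^d$ if $u+\zeta_k\ge0$ for all $k$. For finite $u$, this says that the word is a path from $u$ with remainders $u+\zeta_k$.

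For $p\in\mathbb R^d_{\ge0}$, a word is a *$p$-descent* if $p\cdot s<0$, and its *$p$-barrier* is $\max_kp\cdot\zeta_k$. Let $b^p$ be $b$ with $b_i$ replaced by $\infty$ whenever $p_i>0$. Define
$$\operatorname{dep}(p,b)=\inf\{p\text{-barriers of }p\text{-descents enabled at }b^p\},$$
$$\alpha=\sup\big(\{0\}\cup\{\operatorname{dep}(p(\nu),b):b\in\Gamma_0,\ \nu\ge0,\ \|\nu\|=1\}\big).$$
No rate constants enter this definition. If $\Gamma=\mathbb N^d$, then $b=0$ and $p$ ranges over all nonnegative vectors with $\|p\|=1$.

### New results

**Theorem 1.** *Let $\Gamma$ be a communicating class of a weakly reversible network. Then $\alpha$ is finite and rational. Put*
$$R(t)=t^{1/(1+\alpha)}(\log t)^{\alpha/(1+\alpha)}.$$
*For every $K$ and every $K$-bounded kinetics:*

*(a) $\mathrm{TV}_x(t)\le C\,x!\,e^{-cR(t)}$ for all $x\in\Gamma$ and $t\ge2$.*

*(b) If $\alpha>0$ and $x\in\Gamma$, then $\mathrm{TV}_x(t)\ge e^{-C_xR(t)}$ for all large $t$.*

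*In particular, the chain is exponentially ergodic if and only if $\alpha=0$.*

Kim and Kim [7, Discussion] ask when a change of rate constants can switch exponential ergodicity on or off. For weakly reversible networks it never can. Part (a) also shows that the mixing time from $x$ is always polynomial, namely $O(|x|^{1+\alpha}\log|x|)$. Theorem 1 covers the four structural classes of [7]. Unlike criterion (1), it says nothing about networks that are not weakly reversible.

The main tool is the following estimate, which is uniform over all classes.

**Theorem 2.** *Fix a weakly reversible network and $K$. There are functions $w>0$ and $f\ge0$ on $\mathbb N^d$ such that, with constants depending only on the network and $K$:*

*(i) $w(x+\mathbf e_i)/w(x)\asymp1+x_i$, and $w(x)\le C4^{-|x|}x!$;*

*(ii) $|\nabla f(z,r)|\le Cw(z)$ for every edge $(z,r)$;*

*(iii) $\mathcal Lf\le-w+C\min_\Gamma w$ on every class $\Gamma$, for every $K$-bounded kinetics.*

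*The chain is nonexplosive and positive recurrent on each class, and $\pi(w)\le C\min_\Gamma w$.*

In particular, on each class $x!\,\pi(x)\le e^{O(|x|)}$. This improves the tail bound of [10] to the order attained by Poisson laws.

### Examples

**Every positive rational occurs.** For integers $k,l\ge1$ consider
$$\emptyset\rightleftharpoons \mathsf A+\mathsf B,\qquad k\mathsf B\rightleftharpoons(k+1)\mathsf B,\qquad \mathsf C\rightleftharpoons l\mathsf A .\tag{3}$$
From any state one can convert all $\mathsf C$ to $\mathsf A$, create $k$ pairs $\mathsf A+\mathsf B$, make the count of $\mathsf B$ equal to that of $\mathsf A$, and remove all pairs. So $\Gamma=\mathbb N^3$.

If $p_{\mathsf B}>0$ or $p_{\mathsf C}\ne lp_{\mathsf A}$, a single enabled reaction is a descent with barrier at most $0$. There remains $p=(1/l,0,1)$. Until the middle pair of reactions is used, the displacement satisfies $p\cdot s=s_{\mathsf B}/l\ge0$. So a descent must use that pair, and its first use has $p\cdot\zeta\ge k/l$. Creating $k$ pairs, adding one $\mathsf B$ and removing $k+1$ pairs attains this barrier. Hence $\alpha=k/l$.

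**The basic example of [7].** The same computation gives $\alpha=1$ for $\emptyset\rightleftharpoons\mathsf A+\mathsf B$, $\mathsf B\rightleftharpoons2\mathsf B$. Thus $\mathrm{TV}_x(t)=\exp(-\Theta(\sqrt{t\log t}))$.

**Criterion (1) is not necessary.** Take $k=l=1$ in (3). Every nonzero state has at least two different jumps, so its factor in (1) is less than $1$ when $\rho<\min\kappa_r$. The factor at $0$ tends to $1$ as $\rho\to0$, and it is followed by a factor at $(1,1,0)$ that stays bounded away from $1$. So (1) fails for every closed path when $\rho$ is small, although $\alpha=1$.

**An exponentially ergodic family.** If every species $\mathsf S$ has a reaction $k\mathsf S\to j\mathsf S$ with $j<k$, then single reactions give descents with barrier at most $0$, so $\alpha=0$. Hence every open weakly reversible network is exponentially ergodic in total variation, without the complex balance assumed in [2].

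### Method and credit

Measuring a path by the largest weighted size of its remainders is an idea of [4, 10], and the terminal height in Section 3 appears in [4]. Both papers glue local Lyapunov functions by an affine approximation that originates in [9]. They use finitely many directions, which match $\log x$ up to a small multiple of $\log|x|$. This determines reaction rates only up to factors $|x|^\varepsilon$, which is too coarse for Theorem 1.

We use infinitely many directions and match $\log x$ up to a bounded error. The new steps are a spanning-forest transfer that is uniform over these directions (Section 3), an affine approximation with bounded error (Section 4), and a lower bound obtained by applying Theorem 2 inside a trap (Section 7). Section 2 is modelled on the finiteness of Gröbner fans [8] and its proof by compactness [11]. The depth is analogous to Hajek's critical depth [6].

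## 2. Finitely many cones

An *order* is a translation-invariant total preorder $\preceq$ on $\mathbb Z^d$ with $\mathbf e_i\succeq0$ for all $i$. Write $\sim$ for its equivalence relation. Each $\delta\in\mathbb R^d_{\ge0}$ defines an order, by comparing the values $\delta\cdot v$. A set is *well ordered* if it contains no infinite strictly decreasing sequence.

For $u\in\bar{\mathbb N}^d$ and a lower set $Z$ of $(\mathbb Z^d,\preceq)$, let $\mathcal A(u,Z)$ be the set of displacements of words enabled at $u$ whose offsets all lie in $Z$. The empty word is included.

**Lemma 3.** *If $\mathcal A(u,Z)$ is not well ordered, it contains $v,2v,3v,\dots$ for some $v\prec0$.*

*Proof.* Dickson's lemma gives $s,s'\in\mathcal A(u,Z)$ with $v=s'-s\prec0$ and $u+s'\ge u+s$. By (WR), the word leading to $s$ can be undone using the same offsets. Run that return word after the word leading to $s'$ instead. It is still enabled, and its offsets are shifted by $v$, so they stay in $Z$. The combined word has displacement $v$. Since $u+v\ge u$ and $v\prec0$, it can be repeated indefinitely. ∎

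Given an order, put
$$J=\{j:\mathbf e_j\sim0\},\qquad\Lambda=\{v\sim0:v_J=0\}.$$
Let $\mathcal G$ be the undirected multigraph obtained from $\mathbb N^d$ and its edges by identifying states modulo $\Lambda$, and identifying $(z,r)$ with $(z',r)$ when $z-z'\in\Lambda$. For a finite set $D$ of vectors $\succ0$, put
$$U=\{p\in\mathbb R^d:p\cdot v=0\text{ for }v\sim0,\ \ p\cdot v>0\text{ for }v\in D\}.$$
Define $\bar U$ in the same way with $\ge$ in place of $>$.

**Lemma 4.** *For each order there are a finite set $D$ of vectors $\succ0$, containing $\mathbf e_i$ for $i\notin J$, and a finite set $\mathcal W$ of words, with the following properties.*

*(a) For each $u\in\bar{\mathbb N}^d$, one of two cases holds.*

- *No $p$-descent is enabled at $u$, for any $p\in\bar U$.*
- *One word of $\mathcal W$ is, for every $p\in U$, a $p$-descent of least $p$-barrier among those enabled at $u$. This barrier is $p\cdot\beta$ for a fixed offset $\beta$.*

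*(b) $\mathcal G$ has a spanning forest with the following property. If $(z',r')$ lies on the forest path between the endpoints of an edge $(z,r)$, then for some $k\ge0$ and $v_1,\dots,v_k\in D$,*
$$z-z'\sim v_1+\dots+v_k,\qquad|z'_J|\le|z_J|+Ck.\tag{4}$$

*Proof.* Both properties survive enlarging $D$.

(a) Call a word *descending* if $s\prec0$, and call a $\preceq$-largest offset its *barrier*. Let $Z$ be the set of vectors strictly below the barrier of every descending word enabled at $u$, and let $\mathcal A=\mathcal A(u,Z)$. No element of $\mathcal A$ is $\prec0$, so $\mathcal A$ is well ordered by Lemma 3.

Suppose a descending word is enabled at $u$. Each such word has a first offset outside $Z$, of the form $s-y$ with $s\in\mathcal A$ and $y$ a complex. These offsets form a well-ordered set. Let $\beta$ be a least one. All barriers are $\succeq\beta$, and one is $\preceq\beta$ because $\beta\notin Z$. So an optimal descending word exists, and $Z=\{\zeta:\zeta\prec\beta\}$. We may take $\beta$ to be an offset of that word.

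If the infinite coordinates of $u$ are replaced by sufficiently large values, this word stays enabled and no new word becomes enabled. Since $\bar{\mathbb N}^d$ is compact, a finite set $\mathcal W$ of descending words therefore contains an optimal word for every $u$ that has one. Let $D_0$ consist of the negatives of their displacements.

Let $s\in\mathcal A$ with $s\succ0$. By (WR), there is a descending word at $u+s$ whose offsets $\zeta$ satisfy $s+\zeta\in Z$. The optimal word at $u+s$ then has the same property. So $s-v\in\mathcal A$ for some $v\in D_0$. Iterating, and using the well-ordering,
$$\text{every }s\in\mathcal A\text{ satisfies }s\sim\sum_{v\in D_0}n_vv\text{ for some }n\in\mathbb N^{D_0}.\tag{5}$$

For each complex $y$ and each offset $\beta$ of a word in $\mathcal W$, take the finitely many minimal $n$ such that $\sum n_vv-y-\beta\succeq0$. Put into $D$ those of the following vectors that are $\succ0$: these vectors $\sum n_vv-y-\beta$, the elements of $D_0$, the $\mathbf e_i$, and all differences of offsets of words in $\mathcal W$. By (5), for $p\in\bar U$ and $s\in\mathcal A$,
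$$p\cdot s\ge0,\qquad\text{and}\qquad s-y\succeq\beta\ \Longrightarrow\ p\cdot(s-y)\ge p\cdot\beta .$$
If no descending word is enabled at $u$, then $Z=\mathbb Z^d$ and the first case holds. Otherwise let $p\in U$. Every $p$-descent at $u$ has a first offset outside $Z$, so its $p$-barrier is at least $p\cdot\beta$. The optimal word is a $p$-descent attaining this value.

(b) Order the edges of $\mathcal G$ first by $z$ under $\preceq$, then by $|z_J|$, then lexicographically by $z_J$, and then by a fixed order of the reactions. This is a translation-invariant total order, and a well-order by Dickson's lemma.

Call an edge *redundant* if its endpoints are joined by a possibly empty walk of smaller edges, which we call a *bypass*. The nonredundant edges form a forest, because the largest edge of a cycle is redundant.

Bypasses can be translated by $\mathbb N^d$. By Dickson's lemma, all redundant edges have bypasses that are translates of finitely many. Enlarge $D$ so that each edge of these bypasses satisfies (4) with $k\in\{0,1\}$. By well-founded induction, the endpoints of any edge $(z,r)$ are then joined by a walk of forest edges satisfying (4). The forest path is contained in that walk. ∎

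**Lemma 5.** *There are finitely many cones $U$ as in Lemma 4, and a finite set $B\subset\mathbb Z^d$ containing the $\mathbf e_i$ and invariant under negation and coordinate permutations, with the following property. Call $q\in\mathbb R^d$* subordinate *to $\delta$ if*
$$\delta\cdot v\ge0\ \Longrightarrow\ q\cdot v\ge0\qquad(v\in B).$$
*Then every $\delta\in\mathbb R^d_{\ge0}$ lies in one of these cones $U$ for which $\bar U$ contains all $q$ subordinate to $\delta$.*

*Proof.* Identify an order with the set $\{v:v\succeq0\}$. The orders form a closed, hence compact, subset of $\{0,1\}^{\mathbb Z^d}$. For each order, consider the orders that give the same signs to its set $D$ and to a finite generating set of the group $\{v:v\sim0\}$. They form an open neighbourhood. Take a finite subcover, and let $B$ contain all the vectors involved. The order defined by $\delta$ lies in one of these neighbourhoods, and the corresponding cone has the required properties. ∎

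From now on $\mathcal W$ denotes the union of the finitely many corresponding sets of words.

## 3. A Lyapunov function for one direction

For $\delta\in[0,1]^d$, a subordinate vector $q$ and a large parameter $M$, put
$$p=\delta+q,\qquad\omega=2\delta+q,\qquad\Delta(x)=\max_i\big|M^{-1}\log(1+x_i)-\omega_i\big|.\tag{6}$$

**Proposition 6.** *For each $\delta$ there are $\varepsilon(\delta)\in(0,1]$, $C$ and $M_0$, independent of $q$, with the following property. For every $M\ge M_0$ and every subordinate $q$ there is $f:\mathbb N^d\to\mathbb R$ such that, for all $K$-bounded kinetics,*
$$|\nabla f(z,r)|\le e^{Mp\cdot z+CM(1+\Delta(z))},\qquad|\mathcal Lf(x)|\le e^{Mp\cdot x+CM(1+\Delta(x))}.\tag{7}$$
*If $\Delta(x)\le\varepsilon(\delta)$, then either $x$ minimizes $p\cdot x$ on its class, or*
$$\mathcal Lf(x)\le-e^{Mp\cdot x-CM}.\tag{8}$$
*Moreover, $\varepsilon(\delta)\le\delta_i/2$ whenever $\delta_i>0$.*

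*Proof.* Take the cone $U\ni\delta$ from Lemma 5, together with its order. Then $J=\{j:\delta_j=0\}$ and $q_J=0$.

Extend the state space to $\Omega=\{x\in\mathbb Z^d:x_J\ge0\}$, allowing all remainders in $\Omega$. Paths from $x$ in $\Omega$ are the words enabled at $x^\delta$. Give the edge $(z,r)$ the *height* $\delta\cdot z$.

Call $x$ a *bottom* if no $\delta$-descent is enabled at $x^\delta$. Lemma 4(a) has two consequences. First, a bottom in $\mathbb N^d$ minimizes $p\cdot x$ on its class. Second, there is $A>0$ such that every $x$ that is not a bottom has a $\delta$-descent with all heights below $\delta\cdot x+A$.

**Step 1: signatures.** A *plan* at $x$ is a path in $\Omega$ from $x$ to some $x'$, possibly empty. Its heights are those of its edges, followed by the terminal height $\delta\cdot x'+A$. Its *signature* is the list, in nonincreasing order, of those heights that are at least as large as all earlier ones. Compare signatures lexicographically, a proper prefix being smaller.

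Prepending an edge of height $h$ changes a signature $\sigma$ to $h*\sigma$, which is obtained by deleting the entries below $h$ and appending $h$. We have $\sigma<h*\sigma$, and $\sigma\le\tau$ implies $h*\sigma\le h*\tau$.

*Claim. Each $x$ has a least signature $\sigma(x)$, and $\sigma(x)-\delta\cdot x$ takes finitely many values.* Here a number is subtracted from every entry.

To prove this, consider plans enabled at an arbitrary $u\in\bar{\mathbb N}^d$, with relative heights $\delta\cdot\zeta_k$ and $\delta\cdot s+A$. The *peak* of a plan is its largest height. Peaks are bounded below, by $-\max_y\delta\cdot y$. Call a number *low* if it is less than every peak, and put $\mathcal A=\mathcal A(u,\{\zeta:\delta\cdot\zeta\text{ is low}\})$.

For $s\in\mathcal A$, the number $\delta\cdot s+A$ is not low, since otherwise some plan would have a low peak. So $\delta\cdot s$ is bounded below on $\mathcal A$. Lemma 3, applied to the order defined by $\delta$, shows that
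$$\mathcal T=\{\delta\cdot s+A,\ \ \delta\cdot(s-y):s\in\mathcal A,\ y\text{ a complex}\}$$
is well ordered. In every plan, the heights up to and including the first one that is not low lie in $\mathcal T$. So the least element of $\mathcal T$ that is not low is the least peak, and plans with that peak have all their signature entries in $\mathcal T$. Finite nonincreasing sequences in a well-ordered set are lexicographically well ordered. Hence an optimal plan exists. It stays optimal in a neighbourhood of $u$, as in Lemma 4, and compactness of $\bar{\mathbb N}^d$ proves the claim.

For an edge $e$ from $x$ to $x'$ of height $h$, optimality and (WR) give
$$\sigma(x)\le h*\sigma(x'),\qquad\sigma(x')\le\underbrace{h*\dots*h}_{L}*\sigma(x).\tag{9}$$
Comparing first entries, we may define
$$H(e)=\max(h,\sigma_1(x))=\max(h,\sigma_1(x')).\tag{10}$$
If $x$ is not a bottom, the empty plan is not optimal, by the choice of $A$. The first edge of an optimal plan then satisfies $\sigma(x)=h*\sigma(x')$. Call such an edge *good*.

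**Step 2: the case $q=0$.** Let $\Sigma$ be the set of nonempty nonincreasing sequences of length at most $n_0$ with entries in a finite set $E$. By the claim, we can choose $n_0$ and $E$ so that all four sequences in (9) always lie in $\Sigma+\delta\cdot x$. Let $\gamma\in(0,1]$ be at most every gap between distinct elements of $E$, and at most $\delta\cdot v$ for every $v\in D$.

Rank the distinct sequences $\sigma-\sigma_1$, $\sigma\in\Sigma$, increasingly from $1$ to $n$. Put $\eta=\gamma/(n+1)$. For $\sigma$ in any translate of $\Sigma$, with prefixes $\sigma|_i$, define
$$\psi(\sigma)=\sigma_1+\eta\operatorname{rank}(\sigma-\sigma_1),\qquad F(\sigma)=\sum_ie^{M(2\sigma_i-\psi(\sigma|_i))}.$$
Then $\sigma_1\le\psi(\sigma)\le\sigma_1+\gamma-\eta$. Within one translate of $\Sigma$, $\sigma<\tau$ implies $\psi(\tau)\ge\psi(\sigma)+\eta$.

Let $\sigma<\tau$ lie in one translate and first differ at position $i$, where $\sigma$ may already have ended. Put $a=2\tau_i-\psi(\tau|_i)$. The terms of $F(\tau)$ after position $i$ are at most $e^{M(a-\eta)}$. So are the terms of $F(\sigma)$ with $j\ge i$, because both for $i=1$ and for $i>1$,
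$$2\sigma_j-\sigma_1\le2\tau_i-\tau_1-\gamma\le a-\eta .$$
Hence $\frac12e^{Ma}\le F(\tau)-F(\sigma)\le2e^{Ma}$ for large $M$. In particular, $F$ is increasing on each translate. If $\tau=h*\dots*h*\sigma$, then $\tau|_i=h*\sigma$ and $a=2h-\psi(h*\sigma)$.

Put $f^0(x)=F(\sigma(x))$ and $\psi(x)=\psi(\sigma(x))$. By (9), an edge $e$ from $x$ of height $h$ satisfies
$$|\nabla f^0(e)|\le2e^{M(2h-H(e))},\qquad\nabla f^0(e)\le2e^{M(2h-\psi(x)-\eta)},\tag{11}$$
$$\nabla f^0(e)\le-\tfrac12e^{M(2h-\psi(x))}\quad\text{if }e\text{ is good}.\tag{12}$$

**Step 3: transfer along the forest.** The functions $\sigma$, $f^0$, $\delta\cdot z$ and $q\cdot z$ are $\Lambda$-invariant, so they are defined on $\mathcal G$. Choose $f$ on the vertices of $\mathcal G$ such that
$$\nabla f(z,r)=e^{Mq\cdot z}\nabla f^0(z,r)\quad\text{on every forest edge},$$
and regard $f$ as a function on $\mathbb N^d$.

Let $e=(z,r)$ be any edge in $\mathbb N^d$, of height $h$. Summing over the edges $e'=(z',r')$ of its forest path gives
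$$\nabla f(e)-e^{Mq\cdot z}\nabla f^0(e)=\sum_{e'}\pm\big(e^{Mq\cdot z'}-e^{Mq\cdot z}\big)\nabla f^0(e').$$
Terms with $k=0$ in (4) vanish. For each $k\ge1$ there are at most $C^k(1+|z_J|)^d$ terms, because an edge of $\mathcal G$ is determined by $r'$, $z_J'$ and the $\sim$-class of $z'$.

For such a term, $q\cdot z'\le q\cdot z$, and the height $h'$ of $e'$ is at most $h-k\gamma$. All edges of the forest path have height at most $h$, so by (10) the quantity $\max(h,\sigma_1)$ is constant along it. Thus
$$H(e)=\max(h,H(e'))\le H(e')+h-h',$$
and (11) gives $|\nabla f^0(e')|\le2e^{M(2h-H(e)-k\gamma)}$. Summing the geometric series for large $M$,
$$\big|\nabla f(e)-e^{Mq\cdot z}\nabla f^0(e)\big|\le C(1+|z_J|)^d\,e^{M(\omega\cdot z-H(e)-\gamma)}.\tag{13}$$

**Step 4: the drift.** Let $n_1=\max|y|$ over all complexes. For an edge from $x$ with source complex $y$, we have $\lambda(e)\asymp\prod(1+x_i)^{y_i}$. Therefore
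$$c\,e^{-n_1M\Delta(x)}\le\lambda(e)e^{-M\omega\cdot y}\le Ce^{n_1M\Delta(x)}.$$
Also $1+|x_J|\le Ce^{M\Delta(x)}$ for every $x$. Since $H(e)\ge h$, (11) and (13) give $|\nabla f(e)|\le C(1+|z_J|)^de^{Mp\cdot z}$. These bounds imply (7).

Choose $\varepsilon=\varepsilon(\delta)$ with $(2n_1+d)\varepsilon<\eta$ and $\varepsilon\le\delta_i/2$ for $i\notin J$. Suppose $\Delta(x)\le\varepsilon$ and $x$ is not a bottom. For $i\notin J$ we have $1+x_i\ge e^{M\delta_i}$. So, for large $M$, a good edge from $x$ has its remainder in $\mathbb N^d$. Every edge from $x$ satisfies $H(e)+\gamma\ge\psi(x)+\eta$. Hence (11)–(13) give
$$\mathcal Lf(x)\le e^{M(\omega\cdot x-\psi(x))}\big(-ce^{-n_1M\varepsilon}+Ce^{(n_1+d)M\varepsilon-M\eta}\big).$$
The negative term dominates for large $M$. The empty plan shows that $\psi(x)\le\delta\cdot x+A+1$, and (8) follows. No constant depends on $q$. ∎

## 4. Affine approximation with bounded error

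**Lemma 7.** *Let $\varepsilon:[0,1]^d\to(0,1]$ be any function. There is a countable set of* labels *$a=(\delta,q)$, with $q$ subordinate to $\delta$, having the following properties in the notation (6).*

*(a) Only finitely many $\delta$ occur, and boundedly many labels have $\omega$ in any unit cube.*

*(b) For all large $M$ there are functions $\ell_a(x)=Mp\cdot x+\mathrm{const}$ such that $V(x)=\max_a\ell_a(x)$ exists for each $x\in\mathbb N^d$, and*
$$\Delta_a(x)>\varepsilon(\delta)\quad\Longrightarrow\quad V(x)-\ell_a(x)\ge c\,e^{M\Delta_a(x)/4}.\tag{14}$$
*Here $c$ is independent of $a$, $x$ and $M$.*

*Proof.* Decreasing $\varepsilon$, we may assume that it is invariant under coordinate permutations. We build labels with nonincreasing coordinates, one coordinate at a time, and then permute them.

**Step 1: special values.** As in cylindrical decomposition, we define finite sets $\mathcal F_k$ of linear forms in $X_1,\dots,X_k$, starting from $\mathcal F_d=B$. For $k\ge2$, let $\mathcal B_k$ consist of $0$, $X_{k-1}$, and all forms $b(X_1,\dots,X_{k-1})$ such that a nonzero multiple of $X_k-b$ lies in $\mathcal F_k$. Let $\mathcal F_{k-1}$ consist of the members of $\mathcal F_k$ not involving $X_k$, and all differences of members of $\mathcal B_k$.

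Call $(\delta,q)\in\mathbb R_{\ge0}^k\times\mathbb R_{\ge0}^k$ *compatible* if $\varphi(\delta)\ge0$ implies $\varphi(q)\ge0$ for all $\varphi\in\mathcal F_k$. For $k=d$ this is subordination.

For $\delta$ of length $k-1\ge1$, its *special values* are the numbers $b(\delta)\in[0,\delta_{k-1}]$ with $b\in\mathcal B_k$. List them as $0=u_0<\dots<u_n=\delta_{k-1}$. If $(\delta,q)$ is compatible, the corresponding values $b(q)$ are well defined and satisfy $0=v_0\le\dots\le v_n=q_{k-1}$. Appending $(\delta_k,q_k)$ preserves compatibility whenever
$$(\delta_k,q_k)=(u_j,v_j)\quad\text{or}\quad(\delta_k,q_k)\in(u_j,u_{j+1})\times[v_j,v_{j+1}].\tag{15}$$

**Step 2: tags.** We define $\theta(\delta)>0$ for nonincreasing $\delta\in[0,1]^k$ by downward induction on $k$. For $k=d$ put $\theta=\varepsilon/4$. Given $\delta$ of length $k-1$, with the convention $\delta_0=1$, choose finitely many *tags* $0=t_0<\dots<t_N=\delta_{k-1}$ such that
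$$t_{i+1}-t_i\le\tfrac14\big(\theta(\delta,t_i)+\theta(\delta,t_{i+1})\big).$$
For $k\ge2$, we require the tags to include the special values and the midpoints of consecutive special values.

Such a chain exists between any two prescribed points, by the argument of Cousin's lemma. Indeed, the supremum of the points reachable from the left endpoint is itself reachable, and the chain could be continued from it unless it is the right endpoint.

Let $\theta(\delta)$ be half the minimum of all the numbers $\theta(\delta,t_i)$ and $t_{i+1}-t_i$.

**Step 3: the tree of labels.** A node at level $k$ is a compatible pair of length $k$. We describe a child by the pair $(\delta_k,q_k)$ that it appends.

The children of the root are $(t,0)$ for each tag $t$, and $(1,i\theta(1)/2)$ for $i=1,2,\dots$.

For a node $(\delta,q)$ at level $k-1\ge1$, each tag $t$ gives children as follows.

- If $t$ has a unique nearest special value $u_j$, it gives $(t,v_j)$.
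- If $t=(u_j+u_{j+1})/2$, it gives all pairs $(t,v_j+i\theta(\delta,t)/2)$, $i\in\mathbb N$, whose second entry is at most $v_{j+1}$.

These children satisfy (15). They form a coordinatewise increasing chain from $(0,0)$ to the *last child* $(\delta_{k-1},q_{k-1})$. The root has no last child.

The labels are all coordinate permutations of the nodes at level $d$. Only finitely many $\delta$ occur, since the tags do not depend on $q$. For consecutive children, let $p^\pm,\omega^\pm$ be their new coordinates and $\theta^\pm$ their values of $\theta$. By construction,
$$c\le p^+-p^-\le\omega^+-\omega^-\le\theta^-+\theta^+.\tag{16}$$
This proves (a).

Assign to two consecutive children the *breakpoint* $\beta=\max(\omega^-,\omega^+-\theta^+)$. It lies between $\omega^-$ and $\omega^+$, within $\theta^-$ of the first and within $\theta^+$ of the second. By the definition of $\theta$, all breakpoints between the children of a node at level $k-1\ge1$ are at most $\omega_{k-1}-2\theta(\delta_1,\dots,\delta_{k-1})$.

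**Step 4: affine functions.** Give each child an affine function $\phi$ of one variable by requiring, for consecutive children,
$$\phi^+(S)-\phi^-(S)=(p^+-p^-)(S-e^{M\beta}).\tag{17}$$
Normalize by $\phi=0$ for the first child of the root and for the last child of every other node. A child at level $k$ then has slope $p_k-p_{k-1}$, where $p_0=0$.

Put $S_k=\sum_{i\ge k}(1+x_i)$. For a node $a$ at level $d$, with functions $\phi_1,\dots,\phi_d$ along its branch, set
$$\ell_a(x)=M\sum_k\phi_k(S_k)=Mp\cdot x+\mathrm{const}.$$
Give its permutations the same constant.

Write $\theta_k=\theta(\delta_1,\dots,\delta_k)$. This is increasing in $k$ and at most $\varepsilon(\delta)/4$. Sum (17) down from the last child, discard the negative terms involving $S$, and bound the rest by a geometric series using (16). This gives
$$\sum_{i>k}\phi_i(S_i)\le Ce^{M(\omega_k-2\theta_k)}\qquad(k\ge1).\tag{18}$$
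Also $\phi_1(S)\le p_1S-ce^{M(\omega_1-\theta_1)}$ when $\omega_1>0$. So for large $M$ and fixed $x$, we have $\ell_a(x)\to-\infty$ as $\|\omega\|\to\infty$. Hence the maximum $V$ exists.

**Step 5: proof of (14).** By symmetry, assume that $a$ is a node and that $x$ is nonincreasing on each block of equal $p_i$. Permuting such a block does not change $a$. Put $\xi_i=M^{-1}\log(1+x_i)$ and $\bar\xi_k=M^{-1}\log S_k$. Choose $k$ with $|\xi_k-\omega_k|=\Delta:=\Delta_a(x)$. Then $\Delta>4\theta_j$ for all $j$, and $\Delta$ is bounded away from $0$. We exhibit a better label in each of three cases.

*Case 1: $\bar\xi_k\ge\omega_k+\Delta/2$.* If the child at level $k$ is last, the same inequality holds at $k-1$. So we may assume that it is not last. Move to the next child. By (17), $\phi_k(S_k)$ increases by at least $ce^{M(\omega_k+\Delta/2)}$.

*Case 2: $\bar\xi_k\le\omega_k-\Delta/2$.* Then $\omega_k\ge\Delta/2$, so there is a previous child. Moving to it increases $\phi_k(S_k)$ by at least $ce^{M(\omega_k-\theta_k)}$, and $\omega_k-\theta_k\ge\Delta/4$.

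In both cases, complete the new branch with last children, whose functions are zero. By (18), the loss at the later levels is at most half the gain when $M$ is large. This gives (14).

*Case 3: $|\bar\xi_k-\omega_k|<\Delta/2$.* Then $\bar\xi_k>\xi_k+\Delta/2$. For large $M$, some $i>k$ therefore has $\xi_i\ge\xi_k+\Delta/4$. Our convention on blocks forces $p_i<p_k$, so $p_k-p_i\ge c$ by (16). Exchanging coordinates $i$ and $k$ of the label increases $\ell_a(x)$ by $M(p_k-p_i)(x_i-x_k)\ge ce^{M\Delta/4}$. ∎

## 5. Proof of Theorem 2

Choose a directed cycle through each reaction, and let $\kappa^0_r\ge1$ count the chosen cycles containing $r$. Enlarge $K$ so that the kinetics $\kappa^0$ is $K$-bounded.

Apply Lemma 7 to the function $\varepsilon$ of Proposition 6. Finitely many $\delta$ occur, so one constant $C_1$ serves in (7) and (8) for all the resulting functions $f_a$. Put $w=e^V$.

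Say that $a$ *fits* $x$ if $\Delta_a(x)\le\varepsilon(\delta)$. Boundedly many labels fit $x$, and by (14) every maximizing label does. There are $O(j^d)$ labels with $\Delta_a(x)\le j$. So (14) allows us to fix $M$ so large that, for all $x$,
$$\sum_{a\text{ not fitting }x}e^{\ell_a(x)+C_1M(1+\Delta_a(x))}\le\tfrac12e^{-C_1M}w(x).\tag{19}$$
We also require $e^{-M\delta_i/2}\le1/8$ for every positive $\delta_i$ that occurs. From now on constants may depend on $M$.

**Property (i).** If $a$ is maximizing at $x$ and $a'$ at $x+\mathbf e_i$, then
$$e^{Mp_i}\le w(x+\mathbf e_i)/w(x)\le e^{Mp_i'}.$$
Both labels fit, so the ratio is $\asymp1+x_i$. Either $p'_i=0$, or $\delta'_i>0$ and $e^{Mp'_i}\le(2+x_i)e^{-M\delta'_i/2}$. So the ratio is at most $\max(1,(1+x_i)/4)$. This proves (i).

We record two consequences. For bounded $v$ with $x,x+v\in\mathbb N^d$,
$$\frac{w(x+v)}{w(x)}\asymp\prod_i(1+x_i)^{v_i},\qquad\text{and}\qquad\log w(x)=|x|\log(1+|x|)+O(1+|x|).\tag{20}$$

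**Properties (ii) and (iii).** On each class choose a state $o$, and set
$$f(x)=2e^{C_1M}\sum_ae^{\ell_a(0)}\big(f_a(x)-f_a(o)\big).$$
By (7) and (19), the sum of the absolute increments along $(z,r)$ is at most $Cw(z)$. So the series converges and (ii) holds.

If $a$ fits $x\in\Gamma$, then
$$e^{\ell_a(0)}\mathcal Lf_a(x)\le-e^{-C_1M}e^{\ell_a(x)}+C\min_\Gamma w.$$
This follows from (8) unless $x$ minimizes $\ell_a$ on $\Gamma$. In that case $e^{\ell_a(x)}\le\min_\Gamma w$, and it follows from (7). Sum over the fitting labels, which include a maximizer, and use (7) and (19) for the others. This gives (iii).

**Nonnegativity.** Fix $\Gamma$. By (iii) and (20), $\mathcal Lf\le-w/2$ outside a finite nonempty subset of $\Gamma$, for every $K$-bounded kinetics. Let $\mu$ be the minimum of $f$ on that subset, and put $g=\min(f,\mu)$.

Let $\mathcal L^0$ be the generator for $\kappa^0$. Where $f\ge\mu$, we have $\mathcal L^0g\le0$. Where $f<\mu$, we have $\mathcal L^0g\le\mathcal L^0f<0$. On the other hand,
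$$\sum_{x\in\Gamma}\frac{\mathcal L^0g(x)}{x!}=\sum_z\frac1{z!}\sum_{r:\,z+y\in\Gamma}\kappa_r^0\nabla g(z,r)=0 .$$
The sums converge absolutely by (i) and (ii), and each inner sum telescopes around cycles. Hence $f\ge\mu$ on $\Gamma$. Subtracting $\mu$ on each class makes $f\ge0$.

**Recurrence.** The total jump rate $\lambda(x)$ grows polynomially, so $\lambda\le Cw$. On an infinite class, $f$ therefore has drift at most $-c$ for the jump chain outside a finite set. By Foster's criterion the jump chain is recurrent, so $X$ does not explode. Dynkin's formula with localization gives
$$\mathbb E_x\int_0^tw(X_s)\,ds\le f(x)+Ct\min_\Gamma w.\tag{21}$$
Since $w$ has finite sublevel sets, this rules out null recurrence. Dividing by $t$ and letting $t\to\infty$ gives $\pi(w)\le C\min_\Gamma w$. ∎

## 6. Rationality and the upper bound

Fix $\Gamma$ and the kinetics. Constants may now depend on both. A finite class has $\alpha=0$ and is exponentially ergodic, so assume that $\Gamma$ is infinite.

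**Lemma 8.** *The number $\alpha$ is finite and rational. If it is positive, it is attained at a rational $\nu$.*

*Proof.* Fix $b\in\Gamma_0$ and consider $\nu\mapsto\operatorname{dep}(p(\nu),b)$ on $\{\nu\ge0:\|\nu\|=1\}$. It is finite: if $\nu_j>0$, a path from $b+g_j$ to $b$ gives a descent enabled at $b^{p(\nu)}$.

It is upper semicontinuous. Indeed, under a small perturbation the support of $p(\nu)$ can only grow, so an enabled descent remains one. Hence the maximum is attained.

By Lemmas 4(a) and 5, the domain is covered by finitely many sets on which the function is linear with rational coefficients. Each set is defined by finitely many rational linear equations and strict or weak inequalities. On a set containing a maximizer, the maximum equals the maximum over its closure, a rational polytope. So it is rational. The maximizers in that set are the solutions of a solvable rational linear system, so one of them is rational. ∎

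**Lemma 9.** *We have $f(x)\le C(1+|x|)^\alpha w(x)$ on $\Gamma$.*

*Proof.* We claim that, for some $C$, every $x\in\Gamma$ with $|x|\ge C$ has a path of length at most $C$ to a state $x'$ such that
$$w(x')\le w(x)/2,\qquad w(z)\le C|x|^\alpha w(x)\ \text{ for all remainders }z\text{ of the path}.\tag{22}$$
Suppose not, and take a counterexample $x^k$ for each $C=k$. Using (2) and passing to a subsequence, write $x^k=b+\sum_jn^k_jg_j$ with $b\in\Gamma_0$ fixed. Put $\tilde\nu_j^k=\log(1+n_j^k)$. Then $\log(1+x^k)=p(\tilde\nu^k)+O(1)$ coordinatewise.

Consider the finitely many linear forms $\nu_j$ and $s\cdot\Pi(\nu)$, where $s$ is the displacement of a word in $\mathcal W$ and $\Pi$ is a linear piece of the map $p(\cdot)$. Along a subsequence, each form is bounded at $\tilde\nu^k$ or tends to $\pm\infty$. Project $\tilde\nu^k$ orthogonally onto the common kernel of the bounded forms, and call the result $\nu^k$.

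Then $\nu^k-\tilde\nu^k$ is bounded, and each form either vanishes at all $\nu^k$ or tends to $\pm\infty$. In particular, $\nu^k\ge0$ for large $k$. The vector $p^k=p(\nu^k)$ equals $\log(1+x^k)+O(1)$. Its support is eventually constant, and $x_i^k\to\infty$ on that support.

By Lemma 4(a) and homogeneity, some word of $\mathcal W$ is a $p^k$-descent enabled at $b^{p^k}$ with barrier at most $\alpha\|p^k\|$. Pass to a subsequence on which this word and the linear piece containing $\nu^k$ are fixed. Since $p^k\cdot s<0$, we have $p^k\cdot s\to-\infty$. The word is enabled at $x^k$ for large $k$, and (20) gives
$$\frac{w(x^k+s)}{w(x^k)}\to0,\qquad\frac{w(x^k+\zeta_j)}{w(x^k)}\le Ce^{\alpha\|p^k\|}\le C|x^k|^\alpha .$$
This contradiction proves the claim.

Iterate (22) until $|x|<C$, which must happen because $\inf w>0$. By Theorem 2(ii),
$$f(x)\le C+C\sum_{j\ge0}(|x|+Cj)^\alpha2^{-j}w(x)\le C(1+|x|)^\alpha w(x).\qquad∎$$

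**Proof of Theorem 1(a).** Run independent copies $X$ and $X'$, with $X_0=x$ and $X_0'\sim\pi$. Fix $o\in\Gamma$, and let $T$ be the time at which the pair hits $(o,o)$. The coupling inequality gives $\mathrm{TV}_x(t)\le\mathbb P(T>t)$. Put
$$W(x,x')=w(x)+w(x'),\qquad Y(x,x')=1+\mathbb E_{x,x'}\int_0^TW(X_s,X_s')\,ds.$$
The pair is irreducible and positive recurrent, and $W$ is $\pi\otimes\pi$-integrable. So $Y$ is finite, and its drift away from $(o,o)$ is $-W$.

Outside a finite set, $f(x)+f(x')$ has drift at most $-W/2$. Stopping at that set gives $Y\le2f(x)+2f(x')+C$. By Lemma 9, for $N\ge2$ we have $Y\le CN^\alpha W$ on $\{|x|,|x'|\le N\}$.

Let $T_N$ be the exit time from this last set. Then $e^{ctN^{-\alpha}}Y(X_t,X'_t)$, stopped at $T\wedge T_N$, is a supermartingale. Since $Y\ge1$,
$$\mathbb P(T\wedge T_N>t)\le CN^\alpha\big(w(x)+\pi(w)\big)e^{-ctN^{-\alpha}}.$$

From a state $u$ with $|u|>N$, the expected integral of $w$ over one unit of time is at least $w(u)/(1+\lambda(u))\ge ce^{cN\log N}$. The strong Markov property, (21) and the stationarity of $X'$ therefore give
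$$\mathbb P(T_N\le t)\le C\big(f(x)+t+1\big)e^{-cN\log N}.$$
By Theorem 2(i) and Lemma 9, both $w(x)$ and $f(x)$ are at most $Cx!$. Take $N=\lceil(t/\log t)^{1/(1+\alpha)}\rceil$. Then $tN^{-\alpha}\asymp N\log N\asymp R(t)$. Adding the two bounds, and decreasing $c$ to absorb the polynomial factors, proves (a). ∎

## 7. The lower bound

Assume $\alpha>0$. By Lemma 8 and scaling, there are $b\in\Gamma_0$ and $\nu\in\mathbb N^m\setminus\{0\}$ such that $p=p(\nu)$ satisfies
$$a:=\operatorname{dep}(p,b)=\alpha\|p\|.$$
Here $a$ is a positive integer. For $n\ge1$ put $x^n=b+\sum_{j:\nu_j>0}n^{\nu_j}g_j\in\Gamma$. Then $1+x_i^n\asymp n^{p_i}$ and $x^n\le b^p$.

Call an edge *$n$-allowed* if its remainder satisfies $p\cdot(z-x^n)\le a-1$, and *$n$-forbidden* otherwise. Let $\Gamma_n$ be the set reachable from $x^n$ by allowed edges. By (WR), it is strongly connected by allowed edges. Put $\bar p=\max p\cdot y$ over all complexes. The definition of the depth gives
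$$0\le p\cdot(x-x^n)\le\bar p+a-1\qquad(x\in\Gamma_n).\tag{23}$$
Let $X^n$ be the chain on $\Gamma_n$ with the forbidden edges removed. Let $k_n(x)$ be the total rate of the forbidden edges from $x$.

**Lemma 10.** *The chain $X^n$ is nonexplosive and has a stationary law $\pi_n$. With $C$ independent of $n$,*
$$\pi_n(k_n)\le Cn^{-a},\qquad\pi_n\{x:|x|\le Cn^{\|p\|}\}\ge\tfrac12 .$$

*Proof.* Add one species, and replace each complex $y$ by $(y,\bar p-p\cdot y)$. This gives a weakly reversible network that does not depend on $n$. Lift $x\in\Gamma_n$ to
$$\hat x=\big(x,\ \bar p+a-1-p\cdot(x-x^n)\big).$$
A lifted reaction is enabled at $\hat x$ exactly when the original reaction gives an allowed edge from $x$. So $\Gamma_n$ lifts to a communicating class. By (23), the new coordinate is bounded. Hence the rates of $X^n$ are those of a $K'$-bounded kinetics on this class, with $K'$ independent of $n$.

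Apply Theorem 2 to the new network. Let $\hat w$ be the resulting weight, and put $\tilde w(x)=\hat w(x,0)$. Then $\tilde w$ satisfies (20), and $\hat w(\hat x)\asymp\tilde w(x)$. So $X^n$ is nonexplosive and positive recurrent. Since Theorem 2 is uniform over classes,
$$\pi_n(\tilde w)\le C\min_{\Gamma_n}\tilde w\le C\tilde w(x^n).\tag{24}$$
Markov's inequality and (20) now give the second bound of the lemma.

We claim that every forbidden edge $(z,r)$ from a state $x\in\Gamma_n$ satisfies
$$\tilde w(z)\ge c\,n^a\min_{\Gamma_n}\tilde w.\tag{25}$$
Classify such triples $(n,x,r)$ by the reaction $r$, the value $p\cdot(x-x^n)$, and the signs of the coordinates of $z-x^n$. By (23) there are finitely many types. By Dickson's lemma, there is a finite list of triples such that each $(n,x,r)$ has the same type as a listed triple $(n',x',r)$ with $x'\le x$. Let $z'$ be the remainder of the listed edge, and put $v=x^{n'}-z'$.

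Take an $n'$-allowed path from $x'$ to $x^{n'}$ and translate it by $x-x'$. It becomes $n$-allowed, because $p\cdot(x-x^n)=p\cdot(x'-x^{n'})$. It ends at $z+v$, so $z+v\in\Gamma_n$.

The vector $v$ belongs to a finite set, satisfies $p\cdot v\le-a$, and has the same coordinate signs as $x^n-z$. Therefore
$$\frac{\tilde w(z+v)}{\tilde w(z)}\le C\prod_i(1+z_i)^{v_i}\le C\prod_i(1+x_i^n)^{v_i}\le Cn^{p\cdot v}\le Cn^{-a}.$$
This proves (25).

By (20), the rate of the edge is at most $C\tilde w(x)/\tilde w(z)$. So (25) gives $k_n\le Cn^{-a}\tilde w/\min_{\Gamma_n}\tilde w$, and (24) finishes the proof. ∎

**Proof of Theorem 1(b).** Fix any $o\in\Gamma$. Let $T$ be its hitting time, and put $G(t)=\mathbb P_\pi(T>t)$.

*Step 1: a lower bound on $G$.* By (2), concatenating translates of finitely many paths joins $o$ to any $x\in\Gamma$ in $O(1+|x|)$ steps. Along an edge $e$ from $u$ to $u'$, stationarity gives $\pi(u')\lambda(u')\ge\pi(u)\lambda(e)$. The rates are bounded below and grow polynomially. Hence
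$$\pi(x)\ge e^{-C(1+|x|)\log(2+|x|)}.\tag{26}$$

Take $n$ large enough that $o\notin\Gamma_n$, which is possible by (23). Put $N=n^{\|p\|}$, so that $n^a=N^\alpha$. By Lemma 10 and the stationarity of $\pi_n$, for each $t$ there is $x\in\Gamma_n$ with $|x|\le CN$ and
$$\mathbb E_x\int_0^tk_n(X^n_s)\,ds\le2t\,\pi_n(k_n)\le CtN^{-\alpha}.$$
The chain $X$, killed at its first forbidden edge, is $X^n$ killed at rate $k_n$. So Jensen's inequality gives
$$\mathbb P_x(T>t)\ge\mathbb E_x\exp\Big(-\int_0^tk_n(X_s^n)\,ds\Big)\ge e^{-CtN^{-\alpha}}.$$
Combine this with (26), and choose $n$ so that $N\asymp(t/\log t)^{1/(1+\alpha)}$. We obtain
$$G(t)\ge e^{-C_2R(t)}\qquad\text{for all large }t.\tag{27}$$

*Step 2: from $G$ to total variation.* Stationarity and the strong Markov property give $\pi(o)=\mathbb E_\pi[P^{t-T}(o,o);T\le t]$. Subtracting $\pi(o)\mathbb P_\pi(T\le t)$ yields
$$\pi(o)G(t)\le\mathbb E_\pi[\mathrm{TV}_o(t-T);T\le t].$$
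The function $\mathrm{TV}_o$ is nonincreasing. So for every positive integer $s<t$,
$$\pi(o)G(t)\le\mathrm{TV}_o(s)+\sum_{j=0}^{s-1}\mathrm{TV}_o(j)\big(G(t-j-1)-G(t)\big).\tag{28}$$

By part (a), $\mathrm{TV}_o(j)\le Ce^{-2c_0R(j)}$ for some $c_0>0$ and all $j\ge2$. Since $\alpha>0$, we can fix $A>1$ with $c_0(A-1)>2C_2A^{1/(1+\alpha)}$. For a large integer $s$, put $\eta=c_0R(s)/s$. Let $t$ maximize the continuous function $G(t)e^{\eta t}$ on $[0,As]$.

For large $s$ we have $R(As)\le2A^{1/(1+\alpha)}R(s)$. Then (27) gives $G(As)e^{\eta As}>e^{\eta s}$, and therefore $t>s$. By maximality, the sum in (28) is at most
$$G(t)\sum_{j=0}^{s-1}\mathrm{TV}_o(j)\big(e^{\eta(j+1)}-1\big).$$
The ratio $R(j)/j$ decreases to $0$ for $j\ge3$. Hence $\eta\to0$ as $s\to\infty$, and $\eta j\le c_0R(j)$ for $3\le j\le s$. The last sum thus tends to $0$ by dominated convergence, with summable majorant $Ce^{-c_0R(j)}$. For all large integers $s$, (28) now gives
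$$\mathrm{TV}_o(s)\ge\tfrac12\pi(o)G(t)\ge\tfrac12\pi(o)G(As)\ge e^{-CR(s)}.$$
Monotonicity extends this to all large real $s$. As $o$ was arbitrary, (b) follows.

Finally, $R(t)=t$ when $\alpha=0$, and $R(t)=o(t)$ when $\alpha>0$. So the chain is exponentially ergodic exactly when $\alpha=0$. ∎
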